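\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wo}{\mathbf{w}_0}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\uu}{\mathfrak{u}}

\title{Donaldson-Thomas Transformation of Conjugation Quotients of Double Bruhat Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

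\begin{abstract}
Weng showed that the Donaldson-Thomas transformation of the double quotient $H\backslash\GL_n^{u,v}/H$ is a cluster transformation, given by a version of the twist map.

We determine the Donaldson-Thomas transformation of the larger cluster Poisson variety $G^{u,v}/\Ad H$, for every semisimple group $G$. It is an algebraic twist map built from Steinberg cross-sections, and it degenerates to Weng's map at the boundary. It is a cluster transformation, with principal coefficients, if and only if the positive braids of $u$ and $v$ have powers divisible by the half twist. The duality conjecture of Fock and Goncharov follows in these cases. We also give a pair $(u,v)$ in type $A$ for which no cluster Donaldson-Thomas transformation exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} assembled the Donaldson-Thomas invariants of a 3d Calabi-Yau category into one formal automorphism of a torus. When the category comes from a quiver with potential, this torus is a chart of a cluster Poisson variety, and one can ask whether the automorphism is a finite composition of mutations \cite{Ke,GS}. By the work of Gross, Hacking, Keel, and Kontsevich \cite{GHKK}, a positive answer yields the canonical basis predicted by Fock and Goncharov \cite{FG}.

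Weng \cite{W1} gave a positive answer for the double quotients $H\backslash\GL_n^{u,v}/H$, where the transformation is a modification of the twist map of Fomin and Zelevinsky \cite{FZ}. This was extended to semisimple groups \cite{W2}, to double Bott-Samelson cells of Kac-Moody groups \cite{SW}, and to braid varieties \cite{CGG}.

The double quotient is the image of a larger cluster Poisson variety, the conjugation quotient $G^{u,v}/\Ad H$. The characters of $G$ are defined on it, and it is the phase space of the Hamiltonian systems of \cite{HKKR,FM}. Its quiver comes from a word written on a circle, and contains the quiver of the double quotient as a full subquiver. To our knowledge its Donaldson-Thomas transformation was understood only in special families. These include the pair $(w_0,w_0)$, which describes local systems on an annulus \cite{GS,GS2}, pairs of Coxeter elements \cite{ACC,Wi}, and cyclic powers of a Coxeter word \cite{IIO}.

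\subsection{Main Result}
Let $G$ be an adjoint semisimple group with opposite Borel subgroups $B_\pm=HU_\pm$ and Weyl group $W$, and let $G^{u,v}=B_+uB_+\cap B_-vB_-$. We assume that each simple reflection occurs in $u$ or in $v$; otherwise one passes to a Levi subgroup. A reduced word of $(u,v)$ gives coordinates $X_f$ on $G^{u,v}/\Ad H$, an exchange matrix $\epsilon$, and a representative $x\in G^{u,v}$ of the generic point. The Donaldson-Thomas transformation has the form
\begin{equation}\label{dt}
\DT^*(X_f)=X_f^{-1}\prod_g Z_g^{\epsilon_{fg}},
\end{equation}
where the $Z_g$ are power series in the variables $Y_f=X_f^{-1}$. For simply laced $G$ they are the Donaldson-Thomas series of the natural quiver with potential of the word. For the other types they are defined as limits along the periodic repetition of the word (Subsection \ref{potential}). Since $\epsilon$ can be singular, the series carry more information than the map \eqref{dt}. We say that $\DT$ is a \emph{cluster transformation with principal coefficients} if it is a cluster transformation whose $F$-polynomials are the $Z_g$.

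Call $w\in W$ \emph{full} if some power of its positive braid is divisible by the half twist, that is, by the positive braid of $w_0$. Call it \emph{elliptic} if it fixes no nonzero vector of the reflection representation.

\begin{thm}\label{main}
\begin{enumerate}
\item There are unique $a\in U_+(\CC[[Y]])$ and $b\in U_-(\CC[[Y]])$ such that
\[
axa^{-1}\in\overline{u}B_-\qquad\text{and}\qquad b^{-1}xb\in B_+\overline{v}.
\]
They are algebraic functions of $x$, and the Donaldson-Thomas transformation of $G^{u,v}/\Ad H$ is
\[
\DT:x\mapsto\left(\gamma^{-1}x^{-1}\gamma\right)^t,\qquad \gamma=a^{-1}[ab]_-,
\]
where $z=[z]_-[z]_0[z]_+$ denotes the Gaussian decomposition.
\item $\DT$ is a cluster transformation with principal coefficients if and only if $u$ and $v$ are both full. If $u$ and $v$ are elliptic, the words ``with principal coefficients'' can be omitted.
\item For $G=\PGL_{24}$ there is an element $v$ such that $G^{w_0,v}/\Ad H$ has no cluster Donaldson-Thomas transformation at all.
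\end{enumerate}
\end{thm}

The double quotient is a boundary case. If one cuts the circle and sets $Y_f=0$ at the cut, then (1) becomes the formula of \cite{W1,W2} (Remark \ref{boundary}). Away from the boundary $\DT$ need not be a cluster transformation. Our proofs apply to all symmetrizable Kac-Moody groups and all pairs of positive braids (Proposition \ref{main'}), and for braids $\DT$ need not even be rational (Example \ref{irrational}).

Fullness can be decided from the single power $w^{l(w_0)}$. It holds for $w_0$, for Coxeter elements, and more generally for all elements of minimal length in elliptic conjugacy classes \cite{HN}. For any two full elements, part (2) shows that the cluster complex contains two opposite orthants. So by \cite[Proposition 0.14]{GHKK} the duality conjecture, in the form given there, holds for the cluster Poisson variety of $G^{u,v}/\Ad H$. Part (1) also shows that $\DT$ preserves the algebra of Hamiltonians, since $\varphi(\DT(x))=\varphi(x^{-1})$ for every character $\varphi$.

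Two questions are not settled here. When $u$ or $v$ is not full, a generic potential may have a different Donaldson-Thomas transformation, which we do not compute. For pairs that are not elliptic, the map \eqref{dt} alone can be a cluster transformation although the $Z_g$ are not polynomials. This happens for $(e,s_1)$ in $\PGL_2$, and we do not classify such pairs.

\subsection{Structure of the Paper}
Section 2 recalls positive braids, configurations of flags, cluster varieties and potentials, and ends with a general form of the main theorem. Section 3 contains the proofs. Subsection \ref{formula} computes the twist in coordinates, and Subsection \ref{isdt} identifies it with $\DT$. Subsections \ref{iscluster} and \ref{converse} prove the two directions of the criterion. Subsection \ref{examples} gives the counterexamples.

\subsection{Acknowledgements}
Several ideas are borrowed. Proposition \ref{finite} is due to Weng \cite{W1,W2} and to Shen and Weng \cite{SW}; we repeat their argument in the coordinates we need. Divisibility by the half twist was used to construct cross-sections by He and Lusztig \cite{HL} and by Malten \cite{Ma}. In finite type, Lemma \ref{K} is a Lie algebra version of Malten's main lemma on crossing roots, and its proof follows an idea of Krammer \cite{Kr}. Lemma \ref{cycling} belongs to the theory of cyclic conjugacy in \cite[Chapter VIII]{DDGKM}. Resolving a crossing of two arrows by a mutation is a device of Fomin, Igusa, and Lee \cite{FIL}.

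\section{Preliminaries}

\subsection{Groups and Positive Braids}
From now on $C=(C_{ij})_{i,j\in I}$, with $C_{ij}=\alpha_j(\alpha_i^\vee)$, is a symmetrizable generalized Cartan matrix, and $G$ is the adjoint minimal Kac-Moody group. Let $x_{\pm i}(t)$ be its simple root subgroups. Put
\[
e_{\pm i}=x_{\pm i}(1),\qquad \overline{s}_i=e_i^{-1}e_{-i}e_i^{-1},
\]
and define $h^i(X)\in H$ by $\alpha_j(h^i(X))=X^{\delta_{ij}}$. Then $\alpha_i^\vee(t)=\prod_jh^j(t^{C_{ij}})$, and $h^j$ commutes with $x_{\pm i}$ for $j\neq i$. Transposition is the anti-automorphism that fixes $H$ and exchanges $x_i(t)$ with $x_{-i}(t)$. We write $\theta(g)=(g^{-1})^t$.

Let $\chi_i:U_\pm\to\CC$ be the homomorphism with $\chi_i(x_{\pm j}(t))=\delta_{ij}t$. Its kernel is normalized by both $x_i$ and $x_{-i}$. For $a\in U_+$ and $b\in U_-$, let $\Delta_j(ab)$ be the principal minor of the $j$th fundamental weight, computed in the simply connected group. It is unchanged by multiplication with $x_{\pm i}(t)$ on either side when $i\neq j$. If all $\Delta_j(ab)$ are nonzero, then $ab$ has a Gaussian decomposition, with $[ab]_0=\prod_j\alpha_j^\vee(\Delta_j(ab))$.

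When $W$ is finite, let $\wo$ be the half twist in the positive braid monoid. Then $\beta\wo=\wo\beta^*$ for every positive braid $\beta$, where $*$ is the diagram automorphism $-w_0$. Hence $\wo$ is a left divisor of a braid if and only if it is a right divisor, if and only if it is a factor.

\begin{defn}
A positive braid $\beta$ is \emph{full} if $W$ is finite and $\wo$ divides a power of $\beta$.
\end{defn}

Fullness is invariant under reversal and under cyclic rotation of a word for $\beta$. The left greatest common divisors $d_n=\gcd(\beta^n,\wo)$ increase and satisfy $d_{n+1}=\gcd(\beta d_n,\wo)$, so it suffices to test $n=l(w_0)$.

\begin{lem}\label{cycling}
Let $\beta_1$ be full. There is a factorization $\wo=\sigma_1\cdots\sigma_N$ into generators such that each $\sigma_t$ left divides $\beta_t$, where $\beta_{t+1}=\sigma_t^{-1}\beta_t\sigma_t$.
\end{lem}
\begin{proof}
We prove this, by induction on length, for any $d$ in place of $\wo$ that left divides both $\beta_1d$ and a power of $\beta_1$. Suppose that $\gcd(d,\beta_1)=1$. Since $\gcd(d,\beta_1^{n+1})$ divides $\gcd(\beta_1d,\beta_1^{n+1})=\beta_1\gcd(d,\beta_1^n)$, induction on $n$ gives $\gcd(d,\beta_1^n)=1$ for all $n$, and so $d=1$. If $d\neq1$, we can therefore choose a generator $\sigma_1$ dividing $d$ and $\beta_1$. The pair $(\sigma_1^{-1}d,\beta_2)$ satisfies the same hypotheses.
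\end{proof}

\subsection{Words and Configurations of Flags}\label{flags}
A \emph{word} is a sequence of letters $i_k\in I\sqcup-I$, indexed by $1\leq k\leq l$ or by $k\in\mathbb{Z}$. The \emph{level} of $i_k$ is $|i_k|$, and \emph{gap} $k$ lies between letters $k$ and $k+1$. The letters of level $j$ cut the set of gaps into intervals, the \emph{faces} of level $j$. A face is \emph{interior} if it has such a letter at both ends. Each face $f$ carries a variable $X_f=Y_f^{-1}$. We write $X_k$ for the variable of the face that starts at letter $k$, and put
\[
g_k=e_{i_k}h^{|i_k|}(X_k).
\]

A \emph{cyclic word} is a finite word $\ii$ in which every level occurs, read cyclically. Its faces are the translation classes of faces of its periodic repetition $\tilde\ii$. Its negative letters spell a positive braid $u$, and its positive letters spell a positive braid $v$. If both are reduced, then $X\mapsto x=g_1\cdots g_l$ is a birational parametrization of $G^{u,v}/\Ad H$ \cite{FZ,FM}.

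Choose \emph{frames} $p_k\in G$ with $p_k=p_{k-1}g_k$, and put $A_k=p_kB_+$ and $E_k=p_kB_-$. These two flags are opposite. Recall that the \emph{$i$-panel} of a flag is its fibre over the quotient by the $i$th minimal parabolic subgroup. At a letter $-i$ the flag $A$ moves in its $i$-panel while $E$ stays fixed, and at a letter $i$ the roles are exchanged. We call any such sequence of opposite pairs a \emph{configuration}. Every configuration has frames with $p_{k-1}^{-1}p_k=x_{i_k}(t_k^{\pm1})$, the sign being that of $i_k$. The face between letters $k<k'$ then has variable $t_{k'}/t_k$. So the configuration determines the interior variables.

Deleting repetitions from $(A_k)$ and $(E_k)$ gives the \emph{upper} and \emph{lower chains}. A chain can be rewritten along a braid move without changing its ends. By a theorem of Deligne \cite{De}, the result of a sequence of such moves depends only on the final word.

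We shall study solutions $a_k\in U_+$ and $b_k\in U_-$ of the recursions
\begin{equation}\label{rec}
\begin{aligned}
a_k&=[a_{k-1}g_k]_+, & b_{k-1}&=[g_kb_k\overline{s}_i]_- &&\text{if } i_k=i,\\
a_k&=[\overline{s}_i^{-1}a_{k-1}g_k]_+, & b_{k-1}&=[g_kb_k]_- &&\text{if } i_k=-i.
\end{aligned}
\end{equation}
These Gaussian factors always exist. Indeed, put $h=h^i(X_k)$, $(a,b)=(a_{k-1},b_{k-1})$ and $(a^\circ,b^\circ)=(ha_kh^{-1},hb_kh^{-1})$. Then \eqref{rec} reads
\begin{equation}\label{rec2}
\begin{aligned}
a^\circ&=ae_i, & b&=e_ib^\circ x_{-i}(-1-\chi_i(b^\circ))\overline{s}_i &&\text{if } i_k=i,\\
a^\circ&=\overline{s}_i^{-1}x_i(-1-\chi_i(a))ae_{-i}, & b&=e_{-i}b^\circ &&\text{if } i_k=-i.
\end{aligned}
\end{equation}
In the second line $a^\circ=e_i\cdot e_{-i}^{-1}a'e_{-i}$ with $a'\in\ker\chi_i$, so $a^\circ\in U_+$; the first line is similar. Transposition reverses the word, changes all signs, and exchanges the two recursions.

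The frames $q_k=p_ka_k^{-1}$ satisfy
\begin{equation}\label{q}
q_k=q_{k-1}h\quad\text{if } i_k=i,\qquad q_k=q_{k-1}x_i(1+\chi_i(a))\overline{s}_ih\quad\text{if } i_k=-i.
\end{equation}
We call $\hat A_k=q_kB_-$ and $\hat E_k=p_kb_kB_+$ the \emph{companions} of $A_k$ and $E_k$. By \eqref{q}, $\hat A$ is constant at positive letters. At a letter $-i$ we have
\begin{equation}\label{companion}
(A_{k-1},\hat A_{k-1},\hat A_k)=q_{k-1}(B_+,B_-,\overline{s}_iB_-).
\end{equation}
So $\hat A_k$ is the only flag in the $i$-panel of $\hat A_{k-1}$ that is not opposite to $A_{k-1}$. In particular $\hat A$ depends only on its initial value and on the upper chain. The same holds for $\hat E$ and the lower chain, from right to left.

\subsection{Cluster Varieties}
Consider a letter of level $i$ and sign $s$. Let $L$ and $R$ be the faces to its left and right, and let $M_j$ be the face of level $j\neq i$ that passes it. The exchange matrix $\epsilon$ of a word, or of a cyclic word, is the sum over all letters of the contributions
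\begin{equation}\label{eps}
\epsilon_{RL}=-\epsilon_{LR}=s,\qquad
\epsilon_{RM_j}=-\epsilon_{LM_j}=\tfrac{s}{2}C_{ji},\qquad
\epsilon_{M_jL}=-\epsilon_{M_jR}=\tfrac{s}{2}C_{ij}.
\end{equation}
The seed of a finite word is the restriction of $\epsilon$ to the interior faces.

\begin{lem}\label{triangular}
Let $\delta\neq0$ be a finitely supported vector on the interior faces of a word. Let $g$ be the face in its support that ends last, and let $f$ be the next face on the same level. Then $(\epsilon\delta)_f=\pm\delta_g$.
\end{lem}
\begin{proof}
Every face other than $g$ that occurs in row $f$ ends later than $g$.
\end{proof}

Mutation at $f$ sends $X_f$ to $X_f^{-1}$ and $X_g$ to $X_g(1+X_f^{-\operatorname{sign}\epsilon_{gf}})^{-\epsilon_{gf}}$. A \emph{cluster transformation} of a seed is a composition of mutations and of a renaming of indices that returns to $\epsilon$. By \cite{FZ4} it has the form
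\[
X_f\mapsto X^{c_f}\prod_gF^\cl_g(Y)^{\epsilon_{fg}}.
\]
By \cite{GHKK} the vectors $c_f$ are sign-coherent, and the \emph{$F$-polynomials} $F_g^\cl$ have nonnegative coefficients and constant term $1$. It is a \emph{cluster Donaldson-Thomas transformation} if $X^{c_f}=X_f^{-1}$ for all $f$. This is the tropical condition of \cite{GS,W1}.

\begin{thm}[\cite{GS,GHKK,Mu}]\label{restrict}
A cluster Donaldson-Thomas transformation is unique, together with its $F$-polynomials. Its existence is invariant under mutation and passes to principal submatrices of $\epsilon$. Setting $Y_g=0$ for the deleted indices turns $F_f^\cl$ into the $F$-polynomial of the submatrix, or into $1$ if $f$ is deleted.
\end{thm}

The last assertion holds because $F_f^\cl$ is a normalized theta function, and the scattering diagram of the submatrix is obtained by the same specialization.

A \emph{flip} exchanges two adjacent letters of opposite signs. It keeps both chains and changes only their interleaving. A \emph{braid move} acts on adjacent letters of one sign, and rewrites one chain.

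\begin{prop}[\cite{FGD,SW}]\label{moves}
A flip or a braid move changes $\epsilon$ and the variables of a generic configuration by a sequence of mutations at interior faces of the subword concerned, followed by a renaming. The variables of the boundary faces, which record the frames at the two ends, transform as frozen variables. A flip is one mutation if its two letters have the same level, and has no effect otherwise.
\end{prop}

\begin{rmk}\label{descent}
For a cyclic word we perform a move in every period of $\tilde\ii$ at once. Suppose that the move is a flip, or a braid move both of whose levels contain a letter of the opposite sign. Then at each mutation the mutated face is not joined to its translates, and its entries with the translates of any one face have the same sign. For a flip this is clear from \eqref{eps}. For a braid move it holds because the faces meeting the subword remain distinct in the cyclic word. So the move descends to a sequence of mutations of the cyclic seed. By sign-coherence the same holds with principal coefficients. Hence the $F$-polynomials for $\ii$ are those for $\tilde\ii$, evaluated at periodic variables.
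\end{rmk}

\subsection{Potentials and the Donaldson-Thomas Transformation}\label{potential}
Suppose that $C$ is symmetric. We attach to a word a quiver with potential, whose vertices are the faces and whose matrix is \eqref{eps}. Each letter gives a \emph{horizontal} arrow, which is $R\to L$ if the letter is positive and $L\to R$ if it is negative.

For each of the $-C_{ij}$ edges of the Dynkin graph between $i$ and $j$, colour the letters $i,-j$ white and the letters $-i,j$ black, and ignore the other letters. At each change of colour, join the faces of levels $i$ and $j$ at that place by a \emph{slanted} arrow. It points to level $i$ if white comes first, and to level $j$ otherwise. The horizontal arrows of a maximal run of one colour form an oriented cycle with the two slanted arrows at its ends. The potential is the sum over all edges of the white cycles minus the black cycles.

For a finite word we delete the faces that are not interior. For a cyclic word we take the quotient of the quiver of $\tilde\ii$ by translation, keeping any loops and $2$-cycles that wind around the circle.

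Let $P_f$ be the projective module over the completed Jacobian algebra spanned by the paths that start at $f$. Following Nagao \cite{Na}, put
\[
Z_f=\sum_d e\bigl(\{\text{nilpotent quotients of $P_f$ of dimension vector $d$}\}\bigr)\,Y^d,
\]
where $e$ is the Euler characteristic, and define $\DT$ by \eqref{dt}.

\begin{thm}[\cite{DWZ2,Na,Ke}]\label{nagao}
If a finite quiver without loops and $2$-cycles has a cluster Donaldson-Thomas transformation, then $Z_f=F_f^\cl$ for every nondegenerate potential.
\end{thm}

When $C$ is not symmetric, we define the series $Z_f$ of a cyclic word as follows. Take the $F$-polynomials of the cluster Donaldson-Thomas transformations of longer and longer finite subwords of $\tilde\ii$, pass to the limit, and make the variables periodic. We shall see that this limit exists, and that for symmetric $C$ it agrees with the definition above. Here is the general form of our result.

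\begin{prop}\label{main'}
Let $C$ be symmetrizable, and let $\ii$ be a cyclic word with positive braids $u$ and $v$.
\begin{enumerate}
\item If the face $f$ has level $j$ and contains gap $k$, then $Z_f=\lim\Delta_j(a_kb_k)$. Here \eqref{rec} is solved along $\tilde\ii$ from $a_m=b_n=1$, and the limit is $Y$-adic, as $m\to-\infty$ and $n\to\infty$.
\item The following are equivalent:
\begin{enumerate}
\item $u$ and $v$ are full;
\item $\DT$ is a cluster transformation with principal coefficients;
\item all $Z_f$ are polynomials.
\end{enumerate}
\end{enumerate}
\end{prop}

In particular (b) never holds when $W$ is infinite.

\section{Proof of the Main Result}

\subsection{A Formula for the Twist}\label{formula}

\begin{lem}\label{F}
For any solution of \eqref{rec}, the minor $\Delta_j(a_kb_k)$ depends only on the face $f$ of level $j$ that contains gap $k$. Denote it by $F_f$. For a finite word with $a_0=b_l=1$ the following hold.
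\begin{enumerate}
\item $F_f$ is a polynomial in the interior variables $Y_g$. It equals $1$ if $Y_f=0$ or if $f$ is not interior.
\item Setting $Y_g=0$ for all faces $g$ that contain a given gap turns the other $F_f$ into the polynomials of the two subwords on either side of that gap.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{rec2}, at a letter of level $i$ the products $ab$ and $a^\circ b^\circ$ differ by a left or right factor from the $i$th copy of $\SL_2$. This gives the first assertion.

The factor $h^j(X_g)$ can be moved to any gap of the face $g$. This conjugates $a_k$ and $b_k$ simultaneously at the gaps passed, and so changes no minor. In particular the factor of a boundary face can be moved off the word. When $a$ crosses $h^j(X_g)$ to the right, or $b$ crosses it to the left, a matrix coefficient of weight $\pm\sum n_i\alpha_i$ is multiplied by $Y_g^{n_j}$. The other steps \eqref{rec2} are polynomial, so $F_f$ is a polynomial.

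If $Y_f=0$, then just after crossing $h^j(X_f)$ the element $a$ lies in the subgroup generated by the $x_i$ with $i\neq j$. Hence $\Delta_j(ab)=\Delta_j(b)=1$. For a boundary face $F_f$ does not depend on $Y_f$, and (1) follows. For (2), move the factors of all faces containing the gap to that gap. After the specialization both recursions restart there from $1$.
\end{proof}

Now let $\ii$ be a cyclic word, and give independent variables to the faces of $\tilde\ii$. Consider $F_f$ for a finite subword. By (2), a monomial of $F_f$ that involves a face $g$ also involves a face over each gap between $f$ and $g$. Faces have bounded length, so only finitely many monomials can occur in each degree. By (2) again, their coefficients do not depend on the subword once it is long enough. We obtain a power series $\tilde F_f$ with constant term $1$. For the cyclic word we write $F_f$ for its value at periodic variables.

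For finite and for cyclic words, define the \emph{twist} $\tau$ by
\[
\tau^*(X_f)=X_f^{-1}\prod_gF_g^{\epsilon_{fg}}.
\]

\begin{prop}\label{twist}
Take a solution of \eqref{rec} with all $F_f\neq0$, and put $\gamma_k=a_k^{-1}[a_kb_k]_-$. Then $p_k\gamma_kB_-=\hat A_k$ and $p_k\gamma_kB_+=\hat E_k$. The frames $\theta(p_k\gamma_k)$ define a configuration of the same word, with interior variables $\tau^*(X_f)$.
\end{prop}
\begin{proof}
Put $z_k=a_kb_k$. Choose square roots of the $F_f$, which determine square roots of $D_k=[z_k]_0$, and put
\[
\tilde\gamma_k=a_k^{-1}[z_k]_-D_k^{1/2}=b_k[z_k]_+^{-1}D_k^{-1/2}\in\gamma_kH.
\]
The two expressions give the first assertion.

Consider a positive letter $i$, in the notation of \eqref{rec2} and \eqref{eps}. Then $z=z^\circ m$ with $m=x_{-i}(c)\overline{s}_i$ for some $c$. Write $[z^\circ]_+=x_i(r)n$ with $n\in\ker\chi_i$. In $\SL_2$ we have
\[
x_i(r)m=\begin{pmatrix}r&-1-rc\\1&-c\end{pmatrix}.
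\]
So $r=F_L/F_R$, and $x_i(r)m\in x_{-i}(1/r)\alpha_i^\vee(r)U_+$. Put $N=\prod_{j\neq i}F_{M_j}^{C_{ji}}$, so that $\alpha_i(D)=F_L^2N$ and $\alpha_i(D^\circ)=F_R^2N$. We get
\[
D=D^\circ\alpha_i^\vee(r),\qquad [z]_-=[z^\circ]_-\,x_{-i}\bigl(1/(F_LF_RN)\bigr).
\]
Since $a^\circ=ae_i$, it follows that
\[
\tilde\gamma^{-1}e_i\tilde\gamma^\circ=D^{-1/2}[z]_-^{-1}[z^\circ]_-(D^\circ)^{1/2}=x_{-i}\bigl(-F_R^{-1}N^{-1/2}\bigr)\,\alpha_i^\vee(r^{-1/2}).
\]
The image of this element under $\theta$ is
\[
h^i\bigl(F_R^{-1}N^{-1/2}\bigr)\;e_i\;h^i\bigl(F_LN^{1/2}\bigr)\prod_{j\neq i}h^j\bigl((F_L/F_R)^{C_{ij}/2}\bigr).
\]
Thus the letter is reproduced, and each face $f\in\{L,R,M_j\}$ receives the factor $\prod_gF_g^{\epsilon_{fg}}$ formed from the contribution \eqref{eps} of this letter.

Transposition replaces $\tilde\gamma_k$ by $\theta(\tilde\gamma_k)$ and preserves $\epsilon$, so the same holds at a negative letter. Finally $\theta$ inverts each $h^i(X_k)$. Collecting the torus factors along each face proves the claim.
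\end{proof}

\subsection{Proof that the Twist is the Donaldson-Thomas Transformation}\label{isdt}

\begin{prop}[\cite{W1,W2,SW}]\label{finite}
For a finite word, $\tau$ is the cluster Donaldson-Thomas transformation.
\end{prop}
\begin{proof}
Here $\hat A_0=E_0$ and $\hat E_l=A_l$. Suppose that the first letter is $-i$. Then $a^\circ=e_i$, so replacing the first pair $(A_0,E_0)$ by $(A_1,\hat A_1)$ turns this letter into $i$. The seed and the interior variables do not change. Use flips to bring each negative letter in turn to the front, and change it in this way. By \eqref{companion}, the lower chain is extended on the left by the successive flags $\hat A$. Then treat the original positive letters in the same way at the right end.

After further flips we reach the configuration $(\hat E_k,\hat A_k)$, read from $k=l$ to $k=0$. Its frames are $p_k\gamma_k$, and its transition elements $\gamma_k^{-1}g_k^{-1}\gamma_{k-1}$ are the transposes of those in Proposition \ref{twist}. Transposition preserves the seed and the variables. So $\tau$ is a cluster transformation. Since the $F_g$ have constant term $1$, we have $X^{c_f}=X_f^{-1}$.
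\end{proof}

\begin{lem}\label{Fcl}
For a finite word, $F_f=F_f^\cl$. Consequently the series $\tilde F_f$ have nonnegative coefficients.
\end{lem}
\begin{proof}
Append one letter of each level. For the longer word, Proposition \ref{finite} gives $\prod_g(F_g/F_g^\cl)^{\epsilon_{fg}}=1$ for every interior face $f$. Set the new interior variables to zero, and use Lemma \ref{F} and Theorem \ref{restrict}. For the original word, the vector $\delta_g=\log(F_g/F_g^\cl)$ then satisfies $(\epsilon\delta)_f=0$ for every face $f$ that starts at a letter. By Lemma \ref{triangular}, $\delta=0$.
\end{proof}

\begin{lem}\label{rigid}
If $C$ is symmetric, the potential of every finite word is nondegenerate.
\end{lem}
\begin{proof}
For a reduced positive word this is the quiver with potential of \cite[Section 6]{BIRS}, which is rigid and hence nondegenerate \cite{DWZ1}. Any positive word becomes reduced if we insert between each two consecutive letters a letter of a new level, joined to all old levels by double edges. This does not change the quiver with potential on the interior faces. Changing the sign of the first letter does not change it either. By the procedure of Proposition \ref{finite}, it remains to show that a flip of $i$ and $-i$ is the mutation of the quiver with potential at the face $f$ between them.

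The two horizontal arrows at $f$ are both incoming or both outgoing. For each edge of the Dynkin graph at $i$ there is one slanted arrow at $f$, of the opposite kind. So every composite arrow, and every new term of the potential, belongs to a single edge. Every $2$-cycle to be removed consists of a composite arrow and a slanted arrow of the same edge, and these occur in no term of another edge. We can therefore compute one edge at a time, where the mutation is the usual square move. On each side of $f$ there are two cases. Either the composite arrow survives and bounds a new run of one letter, or it cancels against the old slanted arrow and the new letter joins the neighbouring run. This gives the cycles of the flipped word. Their coefficients are normalized by rescaling the slanted arrows from left to right.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main'} (1)]
We must show that $Z_f=F_f$. For the definition by limits this is Lemma \ref{Fcl}. Let $C$ be symmetric. The Jacobian algebra of $\ii$ is graded by winding number, because every term of the potential has winding number zero. So $\CC^*$ acts on each variety of quotients of $P_f$, and the Euler characteristic is that of the fixed locus. The fixed points are the finite-dimensional nilpotent quotients of the corresponding projective module for $\tilde\ii$. Those of a given dimension vector are the quotients of the projective module of any long enough finite subword. By Lemma \ref{rigid}, Theorem \ref{nagao} and Lemma \ref{Fcl}, their generating series is $\tilde F_f$.
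\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Take periodic variables, and let $\Phi:a_0\mapsto a_l$ be the map defined by \eqref{rec}. By \eqref{q}, the element $ax\Phi(a)^{-1}$ is a product of elements $x_i(z)\overline{s}_i$ along a reduced word of $u$, and of elements of $H$. It therefore lies in the Steinberg section $(U_+\cap uU_-u^{-1})\overline{u}H\subset\overline{u}B_-$. Hence
\[
\Phi(a)=[\overline{u}^{-1}ax]_+,
\]
and the condition $axa^{-1}\in\overline{u}B_-$ is equivalent to $\Phi(a)=a$.

By the proof of Lemma \ref{F}, $\Phi$ is polynomial in $a$ and $Y$, and it does not depend on $a$ at $Y=0$. So it is a contraction of $U_+(\CC[[Y]])$, and its unique fixed point is $\lim\Phi^n(1)$. The fixed point is algebraic, because the equation $a=\Phi(a)$ has invertible Jacobian at $Y=0$. The same argument applies to $b=[xb\,\overline{v^{-1}}]_-$.

We obtain a periodic solution of \eqref{rec} whose minors are the $Z_f$. Multiplying the transition elements of Proposition \ref{twist} over one period shows that $\theta(\gamma^{-1}x\gamma)$ is conjugate under $H$ to the element with coordinates $\DT^*(X_f)$.
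\end{proof}

\begin{rmk}\label{boundary}
Set $Y_g=0$ for the faces that contain gap $0$. By Lemma \ref{F}, the other components of $\DT$ become the twist of the finite word. For a reduced finite word we have $\gamma_0=[x\overline{v^{-1}}]_-$ and $\gamma_l=[\overline{u}^{-1}x]_+^{-1}$. So on $H\backslash G^{u,v}/H$ this twist sends $x$ to $(\gamma_l^{-1}x^{-1}\gamma_0)^t$, which has the same class as
\[
\left([\overline{u}^{-1}x]_-^{-1}\,\overline{u}^{-1}x\,\overline{v^{-1}}\,[x\overline{v^{-1}}]_+^{-1}\right)^t.
\]
This is the formula of \cite{W1}.
\end{rmk}

\subsection{Proof that the Twist is a Cluster Transformation for Full Braids}\label{iscluster}
We prove that (a) implies (b) in Proposition \ref{main'}. We work on $\tilde\ii$ with independent positive real variables, so that all mutations are defined. As $W$ is finite, we identify $gB_-$ with $g\overline{w}_0B_+$. Every level occurs with both signs, so Remark \ref{descent} applies to all moves.

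\smallskip
\noindent\emph{Step 1: the companions lie on the chain.}
Read the upper chain leftwards from some flag, as $A^0,A^1,\dots$, with letters $j_1,j_2,\dots$. Suppose that a braid $d$ left divides $j_1\cdots j_n$ for large $n$. We can then rewrite the chain so that it begins with $d$. Let $A[d]$ be the flag reached after $d$. By Deligne's theorem it is well defined.

By \eqref{companion}, the companions satisfy
\[
A^{t-1}\xrightarrow{\ s_j\ }A^t\xrightarrow{\ s_jw_0\ }\hat A^{t-1}\xrightarrow{\ s_{j^*}\ }\hat A^t,\qquad j=j_t,
\]
where the arrows denote relative positions. This realizes the relation $j\wo=\wo j^*$. So the chain $A^0,\dots,A^n,\hat A^n$ of type $j_1\cdots j_n\wo$ can be rewritten as the chain $A^0,\hat A^0,\dots,\hat A^n$ of type $\wo j_1^*\cdots j_n^*$. Since $u$ is full, $\wo j_1^*\cdots j_t^*=j_1\cdots j_t\wo$ divides $j_1\cdots j_n$ for large $n$. Therefore
\begin{equation}\label{onchain}
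\hat A^t=A[\wo j_1^*\cdots j_t^*],
\end{equation}
whatever the initial value of the recursion far to the left. The same holds for $\hat E$. In particular $a_k$ and $b_k$ depend on finitely many variables, and $\tilde F_f$ is a polynomial.

\smallskip
\noindent\emph{Step 2: the companions are reached by periodic moves.}
Cut the upper chain into periods at the \emph{base flags} $A_{nl}$, $n\in\mathbb{Z}$. Apply Lemma \ref{cycling} to the braid $\beta_1$ of one period, read leftwards. Rewrite every period so that it begins with $\sigma_1$, and then move every base flag one step to the left. The new periods have braid $\beta_2$. Continue with $\sigma_2,\dots,\sigma_N$.

Rewriting the periods does not change the flags $A[d]$ attached to a base flag. Moving the base flag along $\sigma$ replaces $A[d]$ by $A[\sigma d]$. So in the end $A[d]$ has been replaced by $A[\wo d]$, and the periods have braid $\beta_1^*$. By \eqref{onchain}, one more rewriting of the periods gives the chain $\hat A$. In the same way we pass from the lower chain to $\hat E$.

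Any two periodic interleavings of the two chains differ by finitely many periodic flips. Before each braid move we can therefore make the letters concerned adjacent, and at the end we can restore the original interleaving. So finitely many periodic moves lead to the configuration $(\hat A_k,\hat E_k)$, of the word $\tilde\ii^*$.

\smallskip
\noindent\emph{Step 3: comparison with $\DT$.}
The last configuration has frames $p_k\gamma_k\overline{w}_0$. Conjugation by $\overline{w}_0$ is the composition of $\theta$ with the automorphism $e_{\pm i}\mapsto e_{\pm i^*}$, $h^i\mapsto h^{i^*}$. By Proposition \ref{twist}, after renaming the levels, our sequence of mutations acts by
\[
X_f\mapsto X_f^{-1}\prod_g\tilde F_g^{\epsilon_{fg}}.
\]
Each output depends on only finitely many mutations, so the sequence has $F$-polynomials $\tilde F_g^\cl$. Comparing the two formulas gives $X^{c_f}=X_f^{-1}$ and $\epsilon\delta=0$, where $\delta_g=\log(\tilde F_g/\tilde F_g^\cl)$. If we set all but finitely many $Y$ to zero, then $\delta$ becomes finitely supported, and so vanishes by Lemma \ref{triangular}. Hence $\tilde F_g=\tilde F_g^\cl$.

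By Remark \ref{descent} the sequence descends to a cluster Donaldson-Thomas transformation of the cyclic seed, whose $F$-polynomials are $F_g=Z_g$.\qed

\subsection{Proof of the Converse}\label{converse}
Clearly (b) implies (c) in Proposition \ref{main'}. To prove that (c) implies (a), we linearize the recursion for $a_k$.

Let $\uu_\pm$ be the Lie algebras of $U_\pm$, with Chevalley generators $\mathsf e_i$ and $\mathsf f_i$. They are paired by the invariant form. Let $\uu_\pm^i$ be the sum of their root spaces other than those of $\pm\alpha_i$, and let $\pi_i:\uu_+\to\uu_+^i$ be the projection. Put
\[
T_i(z)=\Ad\bigl(\overline{s}_i^{-1}x_i(-z)\bigr)\circ\pi_i.
\]
For a positive word $w=(j_1,\dots,j_t)$, let $K(w)\subset\uu_-$ be the common annihilator of the images of all the operators $T_{j_t}(z_t)\cdots T_{j_1}(z_1)$.

\begin{lem}\label{K}
\begin{enumerate}
\item $K(w)$ is a finite-dimensional $H$-stable subalgebra.
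\item If $\mathsf f_i\in K(w)$, then $K(wi)\subset K(w)$.
\item If $K(w)=\uu_-$, then $W$ is finite and $\wo$ divides the braid of $w$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $K(\emptyset)=0$. Expanding $T_i(z)$ in powers of $z$ gives
\[
K(wi)=\CC\mathsf f_i\oplus\overline{s}_i^{-1}M,\qquad
M=\{\eta\in\uu_-^i:(\ad\mathsf e_i)^n\eta\in K(w)\text{ for all }n\geq0\}.
\]
If $K(w)$ is a subalgebra, then so is $M$, by the Leibniz rule. Since $M$ is stable under $\ad\mathsf e_i$, the space $\overline{s}_i^{-1}M$ is stable under $\ad\mathsf f_i$. This proves (1) by induction.

If $\mathsf f_i\in K(w)$, the commutation relations of $\mathfrak{sl}_2$ show that $M$ is also stable under $\ad\mathsf f_i$. Then $\overline{s}_i^{-1}M=M\subset K(w)$, which proves (2).

For $y\in W$ let $\uu_y$ be the sum of the root spaces $\mathfrak g_{-\alpha}$ with $\alpha>0$ and $y\alpha<0$. The set $S(w)=\{y:\uu_y\subset K(w)\}$ is finite, and is closed under taking suffixes of reduced words. Suppose that it contains $s_iy$ and $s_jy$, both longer than $y$. Then $K(w)$ contains the conjugate by $\overline{y}^{-1}$ of the subalgebra generated by $\mathsf f_i$ and $\mathsf f_j$. So $s_i$ and $s_j$ generate a finite group, and if $w_{ij}$ is its longest element then $w_{ij}y\in S(w)$. By the diamond lemma $S(w)$ has a greatest element, of which all the others are suffixes.

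We claim that this element right divides $w$. Since $s_i\in S(wi)$, the greatest element of $S(wi)$ is a reduced product $ys_i$. From $\uu_{ys_i}=\CC\mathsf f_i\oplus\overline{s}_i^{-1}\uu_y$ we get $\uu_y\subset M\subset K(w)$. By induction $y$ right divides $w$, and the claim follows. If $K(w)=\uu_-$, then $W$ is finite by (1), and $w_0\in S(w)$. This proves (3).
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
By transposition it suffices to show that $u$ is full. The series $\tilde F_f$ have nonnegative coefficients and specialize to polynomials, so they are polynomials.

First, every level $i$ has a negative letter. Otherwise set $Y=0$ on the other levels. Then $a_k=x_i(t)$ throughout, and each letter $i$ replaces $t$ by $Y(1+t)$. Just before such a letter we have $\chi_i(b_k)=1$. So the corresponding $\tilde F_f=1+t$ is not a polynomial.

Fix a gap $m$. Let $k$ be a gap far to its right that is followed by a letter $-i$. Consider a finite subword that starts to the left of $m$ and ends with this letter. It has $b_k=e_{-i}$, so the face $f$ of level $i$ at gap $k$ has $F_f=1+\chi_i(a_k)$. This is a specialization of $\tilde F_f$. By periodicity, once $k-m$ is large it depends neither on the start of the subword nor on the variables $X_n$ with $n\leq m$. Thus the polynomial function $a_m\mapsto\chi_i(a_k)$ is constant on the set of values that $a_m$ takes.

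This function factors through a finite-dimensional unipotent quotient of $U_+$, and the values of $a_m$ are dense in every such quotient. Indeed, flips to the left of $m$ change the variables birationally and preserve $p_m$ and $\hat A_m$, hence $a_m$. So we may assume that the positive letters come last. Then $a_m=a'\prod x_{j}(t_n)$, with free parameters $t_n$ on which $a'$ does not depend. Every level occurs in $v$, by the second paragraph of this proof and transposition. So these products are dense when the subword is long enough.

Therefore $\chi_i(a_k)$ does not depend on $a_m\in U_+$ at all. We differentiate at $a_m=1$, writing variations as $(1+\xi)a$. Let $w_t=(j_1,\dots,j_t)$ be the levels of the negative letters between $m$ and $k$. By \eqref{rec2} and \eqref{q}, the differential of $a_m\mapsto a_k$ is $T_{j_t}(z_t)\cdots T_{j_1}(z_1)$ followed by an element of $H$, where
\[
q_k\in q_m\,x_{j_1}(z_1)\overline{s}_{j_1}\cdots x_{j_t}(z_t)\overline{s}_{j_t}H.
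\]
The $z_n$ are affine coordinates on the space of upper chains that start at $A_m$. As the variables range over $\CC^*$ we obtain a generic such chain, up to the action of $H$. Hence $\mathsf f_i\in K(w_t)$.

We have shown that $\mathsf f_{j_{t+1}}\in K(w_t)$ for all large $t$. By Lemma \ref{K} the subalgebras $K(w_t)$ eventually decrease, and so they stabilize. The stable subalgebra contains every $\mathsf f_i$, so it is $\uu_-$. Hence $W$ is finite and $\wo$ is a factor of a power of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Only the elliptic case remains. It suffices to show that $\epsilon$ is then invertible, because in that case \eqref{dt} determines the series $Z_g$.

Let $\epsilon\delta=0$, and lift $\delta$ to $\tilde\ii$. Let $f_j(k)$ be the face of level $j$ at gap $k$, and put $\lambda_k=\sum_j\delta_{f_j(k)}\alpha_j^\vee$. Define $\mu_k$ in the Cartan subalgebra by letting $\alpha_j(\mu_k)$ be the contribution of the letters up to $k$ to $(\epsilon\delta)_{f_j(k)}$. Suppose that letter $k$ has level $i$ and sign $s$, and put $\nu=\frac12\sum_{j\neq i}C_{ji}\delta_{M_j}$. From \eqref{eps} and $(\epsilon\delta)_L=0$ we get
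\[
\alpha_i(\mu_{k-1})=s(\delta_R+\nu),\qquad
\alpha_i(\mu_k)=s(\delta_L+\nu),\qquad
\mu_k-\mu_{k-1}=\tfrac s2(\delta_L-\delta_R)\alpha_i^\vee.
\]
Also $\alpha_i(\lambda_{k-1})=2(\delta_L+\nu)$ and $\lambda_k-\lambda_{k-1}=(\delta_R-\delta_L)\alpha_i^\vee$. So at this letter $\lambda+2s\mu$ is unchanged, and $\lambda-2s\mu$ is reflected by $s_i$. By periodicity $\lambda_0+2\mu_0$ is fixed by $u$, and $\lambda_0-2\mu_0$ is fixed by $v$. Both vanish, so all $\lambda_k$ vanish and $\delta=0$.
\end{proof}

\subsection{Counterexamples}\label{examples}

\begin{exmp}\label{irrational}
The transformation $\DT$ need not be rational. Take the cyclic word $(1,1,1,3,3,2,2)$ for $\PGL_4$. Set $Y=0$ on the faces between two adjacent equal letters, and $Y=t$ on the three other faces $f_1,f_2,f_3$, indexed by level. What remains is the quiver $f_1\rightleftarrows f_2\rightleftarrows f_3$ with zero potential. Counting quotients spanned by paths gives
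\[
Z_{f_1}=Z_{f_3}=1+tZ_{f_2},\qquad Z_{f_2}=1+tZ_{f_1}Z_{f_3}.
\]
So $Z_{f_1}=1+t+t^2Z_{f_1}^2$. The discriminant $1-4t^2-4t^3$ is not a square. If $g$ is the face between the first two letters, then $X_g\DT^*(X_g)$ specializes to $Z_{f_1}$. Hence $\DT^*(X_g)$ is not rational.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Divide the $24$ strands into six consecutive blocks of four. Let $c_t$ exchange blocks $t$ and $t+1$, preserving the order within each, and put $c=c_1c_2c_3c_4c_5$. Let $y$ act as $s_1s_3s_2$ on each odd block and as $s_2s_1s_3$ on each even block. Put $v=yc$, which is a reduced product.

A braid on one block can be carried through $c$ and around the circle, by braid moves and flips. It then arrives on the cyclically preceding block. Carry the braids of blocks $6,5,4,3,2$, in this order, to block $1$ by the inverse operation. By Remark \ref{descent}, our seed is mutation equivalent to that of the cyclic word consisting of
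\[
\beta=(1,3,2,2,1,3)^3,
\]
followed by reduced words of $c_1,\dots,c_5$, followed by a negative reduced word of $w_0$. We shall find the Markov quiver in its mutation class. We identify faces with regions of the wiring diagram of the positive letters, subdivided by the negative letters.

Let $p_0,p_1,p_2,p_3$ be the faces of level $2$ before, between, and after the three pairs $(2,2)$ in $\beta$. Over the $n$th pair there is one face of level $1$ and one of level $3$. They give two paths of length two from $p_{n-1}$ to $p_n$, and there are no other arrows among these faces inside $\beta$.

Starting from $p_3$, follow the band between the second and third strands of its block to the right. Since $c$ permutes the blocks cyclically, the band reaches $p_0$ after six turns around the circle. Let $S$ be the full subquiver on the faces of this band and the faces chosen in $\beta$.

Outside the interiors of the $c_t$ the band lies on levels congruent to $2$ modulo $4$. There the only arrows between its faces are those of the negative letters, which point forwards along the band. The diagram of $c_t$ is a $4\times4$ grid with faces $(r,s)$, $0\leq r,s\leq4$, of level $4t+r-s$. The arrows at its bounded faces are those of the forms
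\[
(r,s)\to(r+1,s),\qquad(r,s)\to(r,s+1),\qquad(r+1,s+1)\to(r,s).
\]
The band passes through this grid twice, along $r=2$ and along $s=2$. So $S$ has two oriented paths that cross at $(2,2)$, together with the two arrows $(3,2)\to(2,1)$ and $(2,3)\to(1,2)$.

Mutate at $(2,2)$ and delete it. The last two arrows cancel, and we are left with $(2,1)\to(2,3)$ and $(1,2)\to(3,2)$. After we do this in all five grids, the band is a simple oriented path from $p_3$ to $p_0$. Next mutate at and delete the six faces of levels $1$ and $3$ in $\beta$, then the inner vertices of the path, and then $p_3$. The result is the Markov quiver
\[
p_0\rightrightarrows p_1\rightrightarrows p_2\rightrightarrows p_0.
\]
It has no cluster Donaldson-Thomas transformation, since its cluster complex lies in a half-space (see \cite{GHKK,Mu}). By Theorem \ref{restrict}, neither does $G^{w_0,v}/\Ad H$.
\end{proof}

\end{document}
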